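# A short proof of the central limit theorem for sequential intermittent maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the central limit theorem of Nicol, Török and Vaienti for sequential compositions of Pomeau–Manneville maps, including the loss-of-memory estimate on which it rests. The proof gives more than the original theorem. If the parameters of the maps are at most $\alpha<1/2$ and the observables have uniformly bounded variation, it suffices that the standard deviation grows faster than $n^\alpha$.

## 1. Introduction

Fix $0<\alpha<1/2$ and parameters $0<\beta_k\le\alpha$, $k\ge1$. Define maps of $(0,1]$ by

$$
T_k(x)=\begin{cases}x\bigl(1+(2x)^{\beta_k}\bigr),&0<x\le 1/2,\\ 2x-1,&1/2<x\le1.\end{cases}
$$

Let $x_0$ be uniformly distributed on $(0,1]$, and let $x_k=T_k(x_{k-1})$. Given observables $\varphi_k:[0,1]\to\mathbb R$, put

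$$
X_k=\varphi_k(x_k)-\mathbb E\varphi_k(x_k),\qquad S_n=\sum_{k=1}^nX_k,\qquad \sigma_n^2=\mathbb E S_n^2 .
$$

The main theorem of Nicol, Török and Vaienti [14, Theorem 3.1] says that $S_n/\sigma_n$ converges in distribution to $\mathcal N(0,1)$ if

$$
\varphi_k=\varphi\in C^1([0,1]),\qquad \alpha<\frac19,\qquad \sigma_n^2\gtrsim n^{b}\ \text{ for some } b>\frac1{2(1-2\alpha)}. \tag{1}
$$

We prove the following, where $\operatorname{var}$ denotes total variation.

**Theorem 1.** *Let $\alpha<1/2$ and $\sup_k\operatorname{var}\varphi_k<\infty$. If $\sigma_n/n^{\alpha}\to\infty$, then $S_n/\sigma_n$ converges in distribution to $\mathcal N(0,1)$.*

*The same holds if the $\beta_k$ and $\varphi_k$ also depend on $n$, provided $\alpha$ and the bound on the variations do not.*

This contains the theorem of [14]. Indeed, $C^1$ functions have bounded variation, and (1) gives $\sigma_n\gtrsim n^{1/4}$ with $\alpha<1/4$.

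### Earlier work

The proof in [14] starts from the loss-of-memory theorem of Aimino, Hu, Nicol, Török and Vaienti [1] and uses a martingale whose increments are not known to be bounded. To control it, the authors use a decomposition into cone functions, $L^p$ interpolation, a strong Borel–Cantelli lemma, a truncation argument and a further decay estimate.

Hella and Leppänen [6] obtained a central limit theorem with rates by Stein's method. Nicol, Perez Pereira and Török [13] extended the range to $\alpha<1/2$, and Su [15] proved almost sure invariance principles. These results all assume growth of the variance.

The weakest variance hypothesis I know of is due to Fleming-Vázquez and Wang [4]. They allow $\alpha<1/2$, uniformly Lipschitz observables, and $\sigma_n\gtrsim n^{\alpha+\varepsilon}$ for some $\varepsilon>0$. Their proof takes Leppänen's functional correlation bound [10] as input, derives a maximal moment inequality by induction, and then uses big and small blocks. It also gives rates in the functional central limit theorem and applies to other systems, which we do not consider.

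### What is new

The main contribution is the proof. It quotes no result from dynamics, and the only limit theorem it quotes is Lévy's continuity theorem. Put

$$
\gamma=\frac1\alpha-1>1 .
$$

There are two simplifications.

1. **Loss of memory follows from one telescoping inequality for monotone functions** (Section 2). We need no distortion estimates, inducing or random perturbation. The resulting rate $n^{-\gamma}$ is known: it was obtained with an extra logarithm in [1], and without it by Korepanov and Leppänen [8].

2. **Blocks of length $L\approx n^\alpha$ give a martingale with bounded increments** (Section 4). There are about $L^\gamma$ blocks, and correlations across a block have size $L^{-\gamma}$. These factors cancel, so each increment need only involve two blocks. It is then bounded by $4L=o(\sigma_n)$. No Lindeberg estimate or moment inequality is needed, and only two covariance sums remain.

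The statement also improves on the central limit theorem in [4] for these maps: it removes the factor $n^\varepsilon$ and allows discontinuous observables. Section 5 shows that the variance hypothesis is sharp in the generality of Theorem 1.

Several ingredients are borrowed. The use of monotone densities goes back to Lasota and Yorke [9] and, for these maps, to Liverani, Saussol and Vaienti [11]. Subtracting a common constant from two densities is a standard coupling; see [2] for its use with monotone densities at exponential rates. Martingale approximation is due to Gordin [5], and a block version appears in deviation inequalities for stationary sequences such as those of [3]. The last step of the proof is McLeish's argument [12].

Throughout, $C$ denotes constants that depend only on $\alpha$. By scaling, we assume $\operatorname{var}\varphi_k\le1$, so that $|X_k|\le1$. Integrals are with respect to Lebesgue measure.

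## 2. Loss of memory

Let $g_k:(0,1]\to(0,1/2]$ be the inverse of the left branch of $T_k$. It is increasing and concave, and $g_k'\ge1/3$. The transfer operator of $T_k$ is

$$
P_kf(x)=g_k'(x)\,f(g_k(x))+\tfrac12 f\bigl(\tfrac{1+x}2\bigr). \tag{2}
$$

It is positive and satisfies $\int \zeta\,P_kf=\int(\zeta\circ T_k)f$ for bounded $\zeta$ and integrable $f$. In particular it preserves integrals. Write $P_{j,k}=P_k\cdots P_{j+1}$, with $P_{j,j}$ the identity.

Let $\mathcal D$ be the set of nonnegative nonincreasing functions on $(0,1]$. By (2), $P_k\mathcal D\subset\mathcal D$. We use the norm

$$
\|f\|=\sup_{0<x\le1}x^\alpha\Bigl(|f(1)|+\operatorname{var}_{[x,1]}f\Bigr).
$$

For $u\in\mathcal D$ this is simply $\sup_x x^\alpha u(x)$. In general $|f(x)|\le\|f\|x^{-\alpha}$, so $\int_0^z|f|\le2\|f\|z^{1-\alpha}$.

**Lemma 2.** *There are $A>0$ and $\kappa\in(0,1)$, depending only on $\alpha$, such that for all $j\le k$ and all $u\in\mathcal D$ with $\|u\|<\infty$ and $\mu=\int u>0$:*

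*(a) $\|P_{j,k}u\|\le18\|u\|$;*

*(b) $P_{j,k}u\ge\kappa\mu$ on $(0,1]$ whenever $k-j\ge A(\|u\|/\mu)^{1/\gamma}$.*

**Proof.** Let $y=g_i(x)$. Since $\beta_i\le\alpha$ and $2y\le1$, we have $y+y^{1+\alpha}\le x\le2y$. The mean value theorem gives

$$
y^{-\alpha}-x^{-\alpha}\ge\frac{\alpha\,y^{1+\alpha}}{(2y)^{1+\alpha}}\ge\frac\alpha4,
\qquad
x^{1-\alpha}-y^{1-\alpha}\ge\frac{(1-\alpha)\,y^{1+\alpha}}{(2y)^{\alpha}}\ge\frac x8. \tag{3}
$$

Any $v\in\mathcal D$ with integral $\mu$ is at most $2\mu$ on $[1/2,1]$. Hence

$$
\int_0^xP_iv=\int_0^yv+\int_{1/2}^{(1+x)/2}v\ \le\ \int_0^yv+\mu x\ \le\ \int_0^yv+8\mu\bigl(x^{1-\alpha}-y^{1-\alpha}\bigr). \tag{4}
$$

Now fix $x$, and set $z_k=x$ and $z_{i-1}=g_i(z_i)$ for $j<i\le k$. Apply (4) to $v=P_{j,i-1}u$ at the point $z_i$, and sum over $i$. The sum telescopes:

$$
\int_0^xP_{j,k}u\ \le\ 8\mu x^{1-\alpha}+\int_0^{z_j}u\ \le\ 8\mu x^{1-\alpha}+2\|u\|z_j^{1-\alpha}. \tag{5}
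$$

The left side is at least $x\,P_{j,k}u(x)$. Since $\mu\le2\|u\|$ and $z_j\le x$, this proves (a).

For (b), the first inequality in (3) gives $z_j^{-\alpha}\ge\alpha(k-j)/4$, that is,

$$
z_j^{1-\alpha}\le C(k-j)^{-\gamma}\qquad(j<k). \tag{6}
$$

Take $x=\delta:=2^{-10}$ in (5). The first term on the right is at most $\mu/4$. By (6), so is the second once $k-j\ge C(\|u\|/\mu)^{1/\gamma}$. For such $k$, monotonicity gives

$$
P_{j,k}u\ \ge\ \int_\delta^1P_{j,k}u\ \ge\ \mu/2\qquad\text{on }(0,\delta].
$$

By (6) again, there is an integer $r=r(\alpha)$ such that $g_{k+1}\circ\dots\circ g_{k+r}$ maps $(0,1]$ into $(0,\delta]$. Keeping only the first term of (2) for $r$ more steps, we get $P_{j,k+r}u\ge3^{-r}\mu/2$ on all of $(0,1]$. Put $\kappa=3^{-r}/2$. The $r$ extra steps can be absorbed into $A$, because $\|u\|/\mu\ge1/2$. ∎

**Proposition 3.** *Let $\|f\|<\infty$ and $j\le k$. Then $\|P_{j,k}f\|\le C\|f\|$. If moreover $\int f=0$ and $j<k$, then*

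$$
\int|P_{j,k}f|\le C\|f\|\,(k-j)^{-\gamma}.
$$

**Proof.** We may assume $\|f\|=1/2$. Let $w(x)=|f(1)|+\operatorname{var}_{[x,1]}f$. Both $w$ and $w-f$ lie in $\mathcal D$, and $\int w\le1$. Put $u=w+1-\int w$ and $v=u-f$. Then

$$
f=u-v,\qquad u,v\in\mathcal D,\qquad \|u\|,\|v\|\le2,\qquad \int u=1 .
$$

Lemma 2(a) gives the first claim.

Suppose $\int f=0$, so that $\int v=1$ too. Let $\theta=1-\kappa$. Starting from $t_0=j$ and $u_0=u$, define

$$
t_{i+1}=t_i+\bigl\lceil A(36\,\theta^{-i})^{1/\gamma}\bigr\rceil,\qquad u_{i+1}=P_{t_i,t_{i+1}}u_i-\kappa\theta^i .
$$

We claim that

$$
u_i\in\mathcal D,\qquad \int u_i=\theta^i,\qquad u_i\le P_{j,t_i}u .
$$

This holds for $i=0$. If it holds for $i$, then $\|u_i\|\le36$ by Lemma 2(a), so $u_{i+1}\ge0$ by Lemma 2(b). The other assertions for $i+1$ are immediate from the definition.

Define $v_i$ from $v$ in the same way. The subtracted constants are the same, so $P_{j,t_i}f=u_i-v_i$. For $t_i\le k<t_{i+1}$ it follows that

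$$
\int|P_{j,k}f|\le\int u_i+\int v_i=2\theta^i .
$$

Summing a geometric series gives $k-j\le t_{i+1}-t_0\le C\theta^{-i/\gamma}$. Hence $\theta^i\le C(k-j)^{-\gamma}$. ∎

## 3. A covariance bound

The $\sigma$-algebras $\mathcal F_k=\sigma(x_k)$ decrease with $k$. Write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_k]$, and note that $\mathbb E_lX_j=X_j$ for $l\le j$. The next lemma is the only estimate on the dynamics that Section 4 uses.

**Lemma 4.** *Let each of $\xi$ and $\eta$ be a random variable of the form $\mathbb E_lX_j$ with $j,l\le k$. Let $Z$ be bounded and $\mathcal F_{k+r}$-measurable, where $r\ge1$. Then*

$$
|\operatorname{Cov}(\xi,Z)|+|\operatorname{Cov}(\xi\eta,Z)|\le C\,r^{-\gamma}\,\|Z\|_\infty .
$$

**Proof.** The density of $x_j$ is $h_j=P_{0,j}1\in\mathcal D$. It is strictly positive by (2), and $\|h_j\|\le18$. Call a random variable *$K$-regular at time $j$* if it is almost surely equal to $\psi(x_j)$ for some $\psi$ with $\sup|\psi|\le K$ and $\|\psi h_j\|\le K$. We record three facts.

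*(i) $X_j$ is $C$-regular at time $j$.* Here $\sup|\psi|\le1$ and $\operatorname{var}\psi\le1$. Since $h_j\in\mathcal D$, we get $|(\psi h_j)(1)|+\operatorname{var}_{[x,1]}(\psi h_j)\le2h_j(x)$.

*(ii) If $\psi(x_i)$ is $K$-regular at time $i\le j$, then $\mathbb E_j\psi(x_i)$ is $CK$-regular at time $j$.* By duality,

$$
\mathbb E_j\psi(x_i)=\frac{P_{i,j}(\psi h_i)}{h_j}(x_j).
$$

The quotient is bounded by $K$ by positivity. The numerator has norm at most $CK$ by Proposition 3.

*(iii) A product of two variables that are $K$-regular at time $j$ is $CK^2$-regular at time $j$.* With $h=h_j$ and $\Delta f=f(x)-f(y)$, we have the identity

$$
\Delta(\psi\chi h)=\psi(x)\,\Delta(\chi h)+\chi(y)\,\Delta(\psi h)-\psi(x)\chi(y)\,\Delta h .
$$

Summing over partitions gives $\|\psi\chi h\|\le K\|\chi h\|+K\|\psi h\|+K^2\|h\|\le20K^2$.

Now write $Z=\zeta(x_{k+r})$. If $U=\psi(x_j)$ is $C$-regular at some time $j\le k$, then $f=(\psi-\mathbb EU)h_j$ has $\int f=0$ and $\|f\|\le C$. By Proposition 3,

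$$
|\operatorname{Cov}(U,Z)|=\Bigl|\int\zeta\,P_{j,k+r}f\Bigr|\le Cr^{-\gamma}\|Z\|_\infty. \tag{7}
$$

By (i) and (ii), $\xi$ and $\eta$ are $C$-regular at some times $i,j\le k$ respectively, so (7) applies to $\xi$. For the product we may assume $i\le j$. Then $\eta$ and $Z$ are $\mathcal F_j$-measurable, so

$$
\operatorname{Cov}(\xi\eta,Z)=\operatorname{Cov}\bigl((\mathbb E_j\xi)\,\eta,\,Z\bigr).
$$

By (ii) and (iii), $(\mathbb E_j\xi)\eta$ is $C$-regular at time $j$, and (7) applies again. ∎

## 4. Proof of Theorem 1

Fix $n$, and set $X_j=0$ for $j\notin\{1,\dots,n\}$.

**Step 1. A martingale with bounded increments.** Let $L=\lceil n^\alpha\rceil$ and $N=\lfloor n/L\rfloor+1$. Since $n\le L^{1/\alpha}=L^{\gamma+1}$,

$$
N+1\le3L^\gamma. \tag{8}
$$

Define the block sums $Y_m=\sum_{mL\le j<(m+1)L}X_j$. They vanish unless $0\le m<N$. For $0\le m\le N$, put

$$
D_m=\bigl(\mathbb E_{mL}-\mathbb E_{(m+1)L}\bigr)(Y_{m-1}+Y_m),\qquad R_m=\mathbb E_{(m+2)L}Y_m .
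$$

Then $|D_m|\le4L$ and $|R_m|\le L$. Each $D_m$ is $\mathcal F_{mL}$-measurable, and $\mathbb E_{(m+1)L}D_m=0$. So the $D_m$ are reverse martingale differences, and in particular they are orthogonal.

The total contribution of the block $Y_m$ to $D_m+D_{m+1}$ is $(\mathbb E_{mL}-\mathbb E_{(m+2)L})Y_m=Y_m-R_m$. Therefore

$$
S_n=M+R,\qquad\text{where } M=\sum_mD_m,\quad R=\sum_mR_m .
$$

Put $Q=\sum_mD_m^2$ and $s^2=\mathbb EM^2=\mathbb EQ$.

**Step 2. The remainder.** For $r\ge0$, the variable $R_{m+r}$ is measurable with respect to $\mathcal F_{(m+r+2)L}\subset\mathcal F_{(m+2)L}$. Applying Lemma 4 with $k=(m+1)L$ to each of the $L$ terms of $Y_m$, we get

$$
|\mathbb E[R_mR_{m+r}]|=|\operatorname{Cov}(Y_m,R_{m+r})|\le CL^2\bigl((r+1)L\bigr)^{-\gamma}.
$$

Sum over $m$ and $r$, using $\gamma>1$ and (8). This gives $\mathbb ER^2\le CL^2$, and so

$$
|\sigma_n-s|\le\|R\|_{L^2}\le CL. \tag{9}
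$$

**Step 3. The sum of squares.** The variable $D_m$ is a signed sum of $4L$ terms $\mathbb E_lX_j$ with $j,l\le(m+1)L$. Hence $D_m^2$ is a signed sum of $16L^2$ products of the kind in Lemma 4. The variable $D_{m+r}^2$ is $\mathcal F_{(m+r)L}$-measurable and bounded by $16L^2$. Thus

$$
|\operatorname{Cov}(D_m^2,D_{m+r}^2)|\le CL^4\bigl((r-1)L\bigr)^{-\gamma}\qquad(r\ge2).
$$

For $r=0,1$ we use the trivial bound

$$
\operatorname{Cov}(D_m^2,D_{m+r}^2)\le\mathbb E[D_m^2D_{m+r}^2]\le16L^2\,\mathbb ED_m^2 .
$$

Summing over $m$ and $r$ and using (8) again, we obtain

$$
\mathbb E(Q-s^2)^2\le48L^2s^2+CL^4. \tag{10}
$$

**Step 4. Conclusion.** Let $n\to\infty$. By hypothesis $L/\sigma_n\to0$. By (9), $s/\sigma_n\to1$ and $R/\sigma_n\to0$ in $L^2$. It remains to show that $M/s$ converges in distribution to $\mathcal N(0,1)$.

Put $d_m=D_m/s$ and $q=\sum_md_m^2$. By Step 1 and (10),

$$
|d_m|\le\varepsilon:=4L/s\to0,\qquad q\to1\ \text{ in }L^2 .
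$$

This is the simplest case of the martingale central limit theorem, and we include McLeish's proof. Fix $t\in\mathbb R$ and let

$$
d_m^*=d_m\,\mathbf 1\Bigl\{\sum_{p>m}d_p^2\le2\Bigr\},\qquad W=\prod_{m=0}^N(1+\mathrm it\,d_m^*).
$$

The indicator is $\mathcal F_{(m+1)L}$-measurable, so the $d_m^*$ are again reverse martingale differences. Conditioning on $\mathcal F_L,\mathcal F_{2L},\dots$ in turn gives $\mathbb EW=1$. Also $\sum_m(d_m^*)^2\le2+\varepsilon^2$, so $|W|^2\le e^{t^2(2+\varepsilon^2)}$.

On the event $\{q\le2\}$, whose probability tends to $1$, we have $d_m^*=d_m$ for all $m$. There the expansion $\log(1+\mathrm iz)=\mathrm iz+z^2/2+O(|z|^3)$ gives

$$
W=\exp\bigl(\mathrm itM/s+t^2q/2+O(|t|^3\varepsilon)\bigr).
$$

So $e^{\mathrm itM/s}-e^{-t^2/2}W$ is uniformly bounded and tends to $0$ in probability. Taking expectations, $\mathbb Ee^{\mathrm itM/s}\to e^{-t^2/2}$, and Lévy's continuity theorem completes the proof.

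All constants depend only on $\alpha$, so the argument applies unchanged when the maps and observables depend on $n$. ∎

## 5. Two complements

Neither of these is needed for Theorem 1.

### The variance hypothesis is sharp

In the second form of Theorem 1, the hypothesis cannot be weakened to $\liminf\sigma_n/n^\alpha>0$. (For general systems with a functional correlation bound, [4] gives an example showing that the exponent cannot be lowered.)

Take $\beta_k=\alpha$ and $\varphi_k=\mathbf 1_{[0,a]}$ with $a=1/(4n)$. Then $S_n=V-\mathbb EV$, where $V$ counts the times $1\le k\le n$ with $x_k\le a$.

An orbit can enter $(0,a]$ only from $(1/2,(1+a)/2]$, and $h_k\le2$ on that interval. Hence $\mathbb P(V>0)\le(n+1)a\le1/2$. So $S_n/\sigma_n$ has an atom of mass at least $1/2$ and cannot converge to $\mathcal N(0,1)$.

On the other hand, Lemma 2(b) gives $h_k\ge\kappa$ for $k\ge A$. For such $k$, the event $x_k\in(1/2,1/2+a/4]$ has probability at least $\kappa a/4$, and it implies $x_{k+1}\le a/2$. A point of $(0,a]$ moves by at most $2a^{1+\alpha}$ in one step. So this event starts a run of at least $a^{-\alpha}/4$ visits to $(0,a]$, and runs started at different times are disjoint.

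Summing over $A\le k<n/2$ gives $\mathbb EV\gtrsim na^{1-\alpha}\gtrsim n^\alpha$. Therefore

$$
\sigma_n^2\ge\mathbb P(V=0)\,(\mathbb EV)^2\gtrsim n^{2\alpha}.
$$

This example does not decide whether $\sigma_n\to\infty$ suffices for a fixed $C^1$ observable.

### A rate of convergence

Let $\Phi$ be the standard normal distribution function. If $\operatorname{var}\varphi_k\le1$ for all $k$ and $\sigma_n>0$, then

$$
\sup_z\bigl|\mathbb P(S_n\le z\sigma_n)-\Phi(z)\bigr|\le C\,(n^\alpha/\sigma_n)^{2/5}.
$$

To prove this we use the Heyde–Brown inequality [7]. It says that if $d_m$ are martingale differences with $\sum\mathbb Ed_m^2=1$, and $\langle d\rangle$ is the sum of their conditional variances, then

$$
\sup_z\Bigl|\mathbb P\Bigl(\sum d_m\le z\Bigr)-\Phi(z)\Bigr|\le C\Bigl(\sum\mathbb Ed_m^4+\mathbb E(\langle d\rangle-1)^2\Bigr)^{1/5}.
$$

We may assume that $n^\alpha/\sigma_n$ is small, so that by (9) it is comparable to $\varepsilon=4L/s$. Apply the inequality to the $d_m$ of Step 4, in reverse order. Orthogonality gives

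$$
\mathbb E(q-\langle d\rangle)^2\le\sum\mathbb Ed_m^4\le\varepsilon^2,
$$

and (10) gives $\mathbb E(q-1)^2\le C\varepsilon^2$. So the error for $M/s$ is at most $C\varepsilon^{2/5}$. By (9), $\|S_n/\sigma_n-M/s\|_{L^2}\le C\varepsilon$. By Chebyshev's inequality at level $\varepsilon^{2/3}$, passing from $M/s$ to $S_n/\sigma_n$ adds at most $C\varepsilon^{2/3}$ to the error.
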